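\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\kk{\Bbbk}
\def\cc{\mathbf{c}}
\def\RR{\mathcal{R}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{The Maximal Density of Sets Without $\{n,2n,3n\}$ Is Transcendental}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call a set of positive integers triple-free if it has no subset $\{n,2n,3n\}$. The largest triple-free subset of $\{1,\dots,N\}$ has $(\rho+o(1))N$ elements, where $\rho=0.80096575\ldots$. Erd\H{o}s asked whether $\rho$ is irrational. We prove that it is transcendental.

A recent theorem of Li, Li and Yang expresses $\rho$ through a three-coloring of the lattice points in a triangle. We study the resulting series by Diophantine methods, making no assumption on the continued fraction of $\log3/\log2$.
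\end{abstract}

\section{Introduction}

\subsection{Definitions and notation}

A set of positive integers is \emph{triple-free} if it has no subset $\{n,2n,3n\}$. Let $F(N)$ be the largest size of a triple-free subset of $\{1,\dots,N\}$.

Let $\triangle_v$ be the set of pairs of non-negative integers $(a,b)$ with $2^a3^b\le v$. Let $\tau(v)$ be the least number of points meeting every set $\{(a,b),(a+1,b),(a,b+1)\}$ contained in $\triangle_v$. The \emph{color} of $(a,b)$ is $a-b\bmod3$. Suppose $\triangle_v$ has $N_c(v)$ points of color $c$, and $n_b$ points in row $b$. Put $\gamma_c(v)=1$ if either
$$n_0-n_1=2\ \text{ and }\ c\equiv n_0-1\pmod3,$$
or
$$(n_0-n_1,\,n_1-n_2,\,n_2-n_3)=(1,2,2)\ \text{ and }\ c\equiv n_0\pmod3.$$
Otherwise put $\gamma_c(v)=0$.

Let $\theta_0=\log3/\log2=[a_0;a_1,a_2,\dots]$. Define $\ell_{-1}=\ell_0=1$ and $\ell_{k+1}=a_k\ell_k+\ell_{k-1}$. We call an index $k$ a \emph{level}, and say that it is \emph{resonant} if $3\mid\ell_k$. Two consecutive levels cannot both be resonant.

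The logarithmic height of an algebraic number $u$ is denoted by $h(u)$. For a polynomial $P$ over $\Z$, $h(P)$ is the logarithm of the sum of the absolute values of its coefficients. The least total degree of a term of $P$ is $\ord P$. A \emph{unit} is a number $2^a3^b$ with $a,b\in\Z$. Finally, $\omega=e^{2\pi i/3}$.

\subsection{Known results}

If the quotients $2$ and $3$ are forbidden separately, the extremal problem in $\triangle_v$ is solved by the checkerboard coloring. Khovanova and Konyagin \cite{KK} proved this for every pair of coprime quotients. For triples, the reduction to $\triangle_v$ is due to Graham, Witsenhausen and Spencer \cite{GWS}.

\begin{thm}\label{gws}
The limit $\rho=\lim F(N)/N$ exists, and
$$\rho=1-\frac13\sum_{v=2^a3^b}\frac{\tau(v)-\tau(v-1)}v.$$
\end{thm}

Erd\H{o}s asked for the value of $\rho$, and whether it is irrational (Problem 168 in \cite{Bl}). Chung, Erd\H{o}s and Graham \cite{CEG} proposed a formula for $\tau$ in terms of the three colors. Li, Li and Yang recently proved a corrected version and formalized it in Lean (\cite{LLY}, Theorem 1.1).

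\begin{thm}\label{lly}
For every $v\ge0$ we have $\tau(v)=\min_c\,(N_c(v)-\gamma_c(v))$.
\end{thm}

This settles the first question. The second is left open in \cite{LLY}. Non-periodicity of the increments of $\tau$ would not settle it, since a non-periodic subseries of $\sum2^{-a}3^{-b}$ can have a rational sum \cite{Ve}.

\subsection{Statement of new results}

\begin{thm}\label{main}
The number $\rho$ is transcendental.
\end{thm}

In particular, the answer to the second question of Erd\H{o}s is positive. Very little is known about the partial quotients $a_k$, so the proof has to allow for any behavior of this sequence. Theorem~\ref{main} is the combination of the next two statements.

\begin{thm}\label{first}
If $\rho$ is algebraic, then
\begin{enumerate}[(i)]
\item for some $J_0$ we have $\max(a_{k+1},\dots,a_{k+J_0})\to\infty$ as $k\to\infty$;
\item $a_k$ is bounded on the non-resonant levels;
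\item $a_k=O(a_0+\dots+a_{k-1})$.
\end{enumerate}
\end{thm}

\begin{thm}\label{second}
If (i), (ii) and (iii) hold, then $\rho$ is transcendental.
\end{thm}

Let us comment on the proofs. In Section~\ref{sec:series} we write $\rho$ in terms of $\Gamma(1/2,1/3)$, where the coefficients of the series $\Gamma(x,y)$ are read from two copies of a Sturmian word. Multiplying $\Gamma$ by suitable binomials produces isolated groups of terms with non-zero sums. For Theorem~\ref{first} we show that such a group cannot occur in a vanishing sum. The point is that the required gap does not depend on the number of terms. Under (i)--(iii) the gaps may be too short for this. We then show that a related series is algebraic, and derive a recurrence which its coefficients cannot satisfy.

The closest transcendence results concern Sturmian and Hecke--Mahler series \cite{FM,BL,LOW} and Mahler's method in several bases \cite{AF}. We use the Subspace Theorem and Matveev's bound for linear forms in logarithms, and we borrow several ideas. Applying the Subspace Theorem to many monomial multiples of one form comes from \cite{BCZ,Le}, and the treatment of moving coefficients from \cite{RV}. Lemma~\ref{thue} follows Thue's method, with an elementary substitute for Faltings' product theorem \cite{Fa}. The last subsection combines an auxiliary polynomial of Mahler's type with a dimension count of Lipshitz \cite{Li}.

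\section{The Series and Its Isolated Parts}\label{sec:series}

\subsection{A walk in the plane}

List the powers $2,3,4,8,9,16,27,\dots$ in increasing order and record their bases. This gives the word $\cc=2322323\ldots$. Put $U_{-1}=3$, $U_0=2$ and $U_{k+1}=U_k^{a_k}U_{k-1}$, so that $|U_k|=\ell_k$. We use the following standard facts for $k\ge1$ (\cite{Lo}, Chapter 2).

The word $U_k$ is a prefix of $\cc$, and deleting its last two letters leaves a palindrome. The words $U_kU_{k-1}$ and $U_{k-1}U_k$ differ only in the order of their last two letters. The recursion cuts $\cc$ into words $U_k$ and $U_{k-1}$, the \emph{blocks of level} $k$. The blocks $U_{k-1}$, which we call \emph{joints}, are separated by \emph{runs} of $a_k$ or $a_k+1$ blocks $U_k$.

Let $U_k$ have $p_k$ letters $2$ and $q_k$ letters $3$. If a prefix $P$ of $\cc$ has letter counts $p,q$, then both $p\log2$ and $q\log3$ equal $\lambda|P|+O(1)$, where $\lambda=\log2\log3/\log6$.

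For a word $U$ define
$$t(U)=\frac1{1-\omega}\sum_m\omega^{-m},\qquad \varphi_U(z)=t(U)+\omega^{-|U|}z,$$
where $m$ runs over the positions of the letter $2$ in $U$. Then $\varphi_{UV}=\varphi_U\circ\varphi_V$. We call $U$ resonant if $3$ divides $|U|$. In that case $\varphi_U$ is a translation, and otherwise it is a rotation of order three. Exchanging two letters has the effect
\begin{equation}\label{swap}
t(P23)-t(P32)=-\omega^{-|P|-2}.
\end{equation}

Write complex numbers as $z=u\omega+u'\omega^2$ with $u,u'$ real. Let $G$, $G_1$, $G_3$ be the indicator functions of the regions
$$\min(u,u')\ge1,\qquad u'<\min(0,u),\qquad \min(0,u')<u,$$
respectively, and put $G_j=G$ for $j\ne1,3$. Each $G_j$ is non-decreasing in $u$.

For $i,j\ge1$ let $P_i$ be the prefix of $\cc$ preceding the $i$th letter $2$, and $Q_j$ the prefix preceding the $j$th letter $3$. We attach column $i$ and row $j$ to these letters.

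\begin{lemma}\label{formula}
There is an array
$$z(i,j)=t(P_i)-\overline{t(Q_j)}+\varepsilon(i,j)\in\Z[\omega]$$
with $|z(i+1,j)-z(i,j)|\le1$, where $\varepsilon(i,j)$ depends only on $j-i\bmod3$, on $|Q_j|\bmod3$ and on the last ten letters of $Q_j$, such that $\rho+2S/3\in\Q$ for
$$S=\Gamma(1/2,1/3),\qquad\Gamma(x,y)=\sum_{i,j\ge1}G_j(z(i,j))x^iy^j.$$
\end{lemma}

\begin{proof}
Put $C_c=N_c-\gamma_c$. Let $v$ be large and $r=\lfloor\log_2v\rfloor$. Then $\gamma_c(v)=1$ exactly when $c\equiv r$ and $\{\log_2v\}<\{\theta_0\}$, or $c\equiv r+1$ and $\{\theta_0\}\le\{\log_2v\}<\{3\theta_0\}$.

Suppose that a point of color $c$ enters the triangle in row $j$. If $j=0$, the numbers $C_0,C_1,C_2$ do not change. If $j=1$, only $C_{c-1}$ increases by one. If $j=3$, both $C_c$ and $C_{c-1}$ do. For every other $j$, only $C_c$ does. By Theorem~\ref{lly}, the increment of $\tau$ at $v=2^{i-1}3^j$ is therefore $G_j(z)$, where $z=\sum_{c'}C_{c'}(v-1)\omega^{c'-c}$.

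Let $Z(a,b)$ be the same sum with $N_{c'}$ in place of $C_{c'}$, for $v=2^a3^b$. Increasing $a$ or $b$ by one adds a column or a row to the translated triangle. Hence
$$Z(a+1,b)-Z(a,b)=\frac{\omega^{-m}-\omega^{b-a}}{1-\omega},\qquad Z(a,b+1)-Z(a,b)=\frac{\omega^{m'}-\omega^{b-a}}{1-\bar\omega},$$
where $m,m'$ are the positions of $2^{a+1},3^{b+1}$ in our list. The first difference has absolute value at most one. By induction,
$$Z(i-1,j)=t(P_i)-\overline{t(Q_j)}+\frac{\omega+\dots+\omega^{|Q_j|+1}}{1-\bar\omega}+\frac{\omega^{j-i+1}-1}3.$$
The contribution of $\gamma$ to $z$ is determined by $|Q_j|\bmod 3$ and by the three gaps between letters $3$ that precede the $j$th one, or by $j$ itself if $j\le3$. The finitely many small $v$ contribute a rational number to the series in Theorem~\ref{gws}.
\end{proof}

Put $a_k^*=a_k$ if $k$ is resonant, and $a_k^*=1$ otherwise.

\begin{lemma}\label{walk}
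\begin{enumerate}[(i)]
\item If $P=U_k^bU_{k-1}$ is resonant, then $3t(P)$ is one of $\pm(1-\omega)$, $\pm(1-\bar\omega)$.
\item One of these four numbers, say $d_0$, has the following property. For all integers $M,L\ge0$ there is a prefix $W$ of $\cc$ with $t(W)=Md_0$ and both letter counts divisible by $3$, which is followed in $\cc$ by the first $L$ letters of $\cc$.
\item There are real numbers $o_k$ such that $\varphi_{U_k}$ and $\varphi_{U_{k-1}}$ move $o_k$ by $O(1)$, and $o_{k+1}-o_k=O(a_k^*)$. If a prefix $P$ consists of blocks of level $k$ and lies within the first $K$ blocks of level $n\ge k$, then
$$t(P)=(1-\omega^{-|P|})o_k+O(K+a_k^*+\dots+a_{n-1}^*).$$
The constants are absolute.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Applying (\ref{swap}) to $PU_k$ and $U_kP$, we get $(\omega^{\ell_k}-1)t(P)=\pm1$.

(ii) For $1\le b\le a_k$ the word $U_k^bU_{k-1}$ is a prefix of $\cc$ and is followed by the first $\ell_k-2$ letters of $\cc$. Infinitely many of these words are resonant. Otherwise we would have $a_k=1$ and $\ell_k\equiv\ell_{k-1}\not\equiv0\pmod 3$ for all large $k$, which contradicts the recursion. Take infinitely many with the same $t$ and the same letter counts modulo $3$, and concatenate $3M$ of them with rapidly decreasing lengths.

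(iii) One of $U_k,U_{k-1}$, say $W$, is non-resonant. Let $W'$ be the other, and let $o$ be the center of $\varphi_W$. By (\ref{swap}), $\varphi_W$ moves $\varphi_{W'}(o)$ by one, so $\varphi_{W'}(o)=o+O(1)$. The palindrome property gives $\overline{t(W)}=-\omega^{|W|}t(W)+O(1)$, whence $\operatorname{Im}o=O(1)$. Put $o_k=\operatorname{Re}o$.

For $b\le a_k$ the map $\varphi_{U_k}^b$ moves $o_k$ by $O(a_k^*)$. So does $\varphi_{U_{k+1}}$, and this bounds $o_{k+1}-o_k$. Finally, $P=P'U_{n-1}^{b_{n-1}}\cdots U_k^{b_k}$, where $b_l\le a_l$ and $P'$ has at most $K$ blocks of level $n$. Apply the corresponding isometries to $o_k$, starting from the right.
\end{proof}

Part (iii) implies that prefixes of $\cc$ satisfy
\begin{equation}\label{range}
t(P)=o(|P|),\qquad t(P)=O(a_0+\dots+a_{n-1})\quad\text{for }|P|\le\ell_n.
\end{equation}

\subsection{Block sums}

From now on levels, numbers and polynomials are terms of sequences whose index we suppress. Limits and asymptotic notation refer to a fixed non-principal ultrafilter, and sequences that agree on a member of it are identified. Thus sequences of rationals form a field, a positive sequence is bounded or tends to infinity, and a bounded sequence of integers is constant. A level $k$ is \emph{large} if $a_k\to\infty$.

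Put $x_k=x^{p_k}$ and $y_k=y^{q_k}$. The \emph{value} of a series is taken at $(1/2,1/3)$, and we use the same letters for polynomials and their values.

The \emph{type} of a prefix consists of its letter counts modulo $3$ and its last ten letters. Suppose that $U$ occurs in $\cc$ after the prefix $P$, and $V$ after $Q$. By Lemma~\ref{formula}, the part of $\Gamma$ in the columns of $U$ and the rows of $V$ is a monomial times $B(t(P)-\overline{t(Q)})$. Here the function
$$B(w)=\sum_{i,j}G_*(w+z_{ij})x^iy^j$$
depends only on $U$, $V$ and the two types, and each $G_*$ is one of $G,G_1,G_3$. If $U,V$ are blocks of level $k$, we call $B$ a \emph{block function of level} $k$. Its values lie in $[0,1]\cap6^{-\ell_k}\Z$.

Let $T^e$ be the shift $B(w)\mapsto B(w+e)$, and let $\mathcal D$ be the set of the six numbers $\pm\omega^s(1-\omega)$. Inside a run, after its first block, the type repeats after every three blocks. Hence a block function of level $k+1$ is a sum of an absolutely bounded number of terms
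\begin{equation}\label{rec}
\mu\,T^s[\theta][\theta']B,\qquad\theta=x_k^3T^e,\quad\theta'=y_k^3T^{e'}.
\end{equation}
Here $B$ has level $k$, $\mu$ is a monomial lying in the block, and $[\theta]$ denotes a sum $1+\theta+\dots+\theta^{b-1}$ with $1\le b\le a_k$. We have $e=e'=0$ if $k$ is non-resonant, and $e,e'\in\mathcal D$ otherwise.

\subsection{Two non-vanishing lemmas}\label{sec:nonv}

The first lemma uses a non-resonant level.

\begin{lemma}\label{cube}
Let $U=U_n$ and $W=U_m$ be non-resonant, with $m\to\infty$ and $5\ell_m\le\ell_n$, and let $V=U_{n-1}$. Suppose that $PU^2VU^2$ is a prefix of $\cc$, that $|PV|\equiv2\pmod3$, and that $\varphi_P,\varphi_V,\varphi_W$ move some real point by $O(1)$. Then in $(1-x_n^3)\Gamma$ the columns attached to the $|V|-2$ letters after $PU^3$ vanish. The sum of all later columns has absolute value at least $\exp(-\lambda|PU^2VU^2|)$.
\end{lemma}

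\begin{proof}
We have $t(PU^3)=t(P)$. After $P$ comes $V$, and after $PU^3$ comes $V$ with its last two letters exchanged. Both are followed by the first $\ell_n-2$ letters of $\cc$. This proves the first assertion. In the columns of these $\ell_n-2$ letters, (\ref{swap}) gives $z(i,j)-z(i-3p_n,j)=\pm\omega$ with a fixed sign. So the coefficients in these columns all have one sign.

It suffices to find a non-zero coefficient within $2\ell_m+O(1)$ letters of the start of this stretch, in a row attached to one of the first $2\ell_m+O(1)$ letters. Indeed, such a term outweighs everything beyond the stretch. Thus we need the array following $PV$ to meet, in a row $j\ge4$, a prescribed ray $u=u_0$, $u'\ge1$, where $u_0\in\{0,1\}$.

The cone spanned by $d_0$ and $-\bar d_0$ has angle $2\pi/3$, and its sides are not parallel to cube roots of unity. Choose $e$ so that its rotation by $\omega^{-e}$ contains $\omega^2$ in its interior. Choose $b,b'\in\{0,1,2\}$ with $|PVW^b|\equiv e$ and $|W^{b'}|\equiv-e\pmod 3$. Both prefixes are followed by initial segments of $\cc$ whose lengths tend to infinity. If $o$ is the given real point, then $t(PVW^b)$ and $\overline{t(W^{b'})}$ both equal $(1-\omega^{-e})o+O(1)$. So their difference is bounded.

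Fix a large $N$, and apply Lemma~\ref{walk}(ii) after $W^{b'}$. We get a row in which the array, just after $PVW^b$, equals $-N\omega^{-e}\bar d_0+O(1)$. Along a fixed prefix from Lemma~\ref{walk}(ii) with $M=1$, this row traces a lattice path with displacement $\omega^{-e}d_0$. By the same lemma, the row also contains the translate of this path by $M\omega^{-e}d_0$ for each fixed $M$. The translates join into a path with steps of length at most one, which stays within $O(1)$ of a half-line. That half-line crosses our ray at distance $\asymp N$ from the origin. Hence the path meets the ray.
\end{proof}

The second lemma uses two resonant levels $k<k'$, where $k\to\infty$. Suppose that $a_k,a_{k'}\ge K$ for a constant $K\ge2000$. Put
$$X=x_{k'},\qquad Y=y_{k'},\qquad d=3t(U_{k'}),\qquad d'=-\bar d.$$
Then $\mathcal D=\{\pm d,\pm d',\pm(d+d')\}$. Define
$$\Pi_k=\prod_{rd+sd'\in\mathcal D}(1-x_k^3X^{-3r}Y^{-3s})(1-y_k^3X^{-3r}Y^{-3s}).$$
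The word $\cc$ begins with $K$ copies of $U_{k'}$, which we number from zero. The \emph{cell} $(m,n)$ consists of the columns of copy $m$ and the rows of copy $n$. It is \emph{interior} if $100\le m,n\le K-100$. In these cells, away from the first copy, Lemma~\ref{formula} gives
\begin{equation}\label{shift}
z(i+rp_{k'},j+sq_{k'})=z(i,j)+(rd+sd')/3\qquad\text{if }3\mid r+s.
\end{equation}
Within a run of level $k$, a shift by three blocks adds an element of $\mathcal D$ to $z$. By (\ref{shift}), one factor of $\Pi_k$ cancels the columns, or the rows, of that run. So in the interior cells $\Pi_k\Gamma$ is supported within $20\ell_k$ of pairs of joints of level $k$. We call the part near one pair its \emph{cluster}.

\begin{lemma}\label{omega}
Choose a joint of level $k$ in $U_{k'}$ that ends a resonant prefix $P$ with $t(P)=O(1)$. For $3\mid m+n$, the cluster at the copies of this joint in an interior cell $(m,n)$ has value
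$$\mu X^mY^n(\Omega(m,n)+o(1)).$$
Here $\mu X^mY^n$ is a monomial within $O(\ell_k)$ of that pair of joints, $\mu$ does not depend on $m,n$, and $\Omega$ is a fixed real function of all pairs with $3\mid m+n$. Possibly after interchanging $m$ and $n$, the following hold.
\begin{enumerate}[(i)]
\item For every $n$, the function $\Omega$ is non-zero at infinitely many points $(m,n)$ or $(m,n+1)$ with $m>0$.
\item If prefixes satisfy $|t(Q)|\le|Q|^{o(1)}$, then $|\Omega(m,n)|\le e^{-m^2}$ for $m\ge m_0(n)$.
\end{enumerate}
The last joint of $U_{k'}$ can always be chosen, and for it $\Omega$ belongs to a fixed finite list.
\end{lemma}

\begin{proof}
Write $U=U_k$ and $V=U_{k-1}$. First apply only the two factors of $\Pi_k$ that cancel the runs preceding the joints. Each compares the word $\ldots VU\ldots$ with the word $\ldots U^3VU\ldots$ obtained by inserting $U^3$. The words first differ by an exchange of the last two letters of $VU$, and then both repeat $\ell_k-2$ letters of $\cc$. So the result vanishes to the left of and below this exchange. The other factors of $\Pi_k$ add boundedly many such series, shifted by at least $3p_k$ columns or $3q_k$ rows relative to the joints. They contribute only to the term $o(1)$.

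Put $w=(md+nd')/3\in\Z[\omega]$. By (\ref{swap}) the exchange alters $t$ by $\pm1$. By (\ref{shift}), the limit $\Omega$ exists and has the form
$$\Omega(w)=\pm\bigl(\Theta(w-1)-2\Theta(w)+\Theta(w+1)\bigr)+r(w),$$
$$\Theta(w)=\sum_{i\ge1,\ j>10}2^{-i}3^{-j}\chi(w+z_0(i,j)),\qquad z_0(i,j)=t(P_i)-\overline{t(Q_j)}+O(1).$$
Here $r(w)$ comes from the first ten rows and the row of the exchange, and $\chi$ may be either $G$ or $1-G$. Let $\epsilon$ be the sign of $\operatorname{Re}d_0$. Take $\chi=G$ if $\epsilon=1$, and $\chi=1-G$ otherwise.

Put $\psi(z)=\min(u,u')$. Adding $1$ to $z$ lowers $\psi$ by one. Adding $1-\omega$ or $1-\bar\omega$ lowers it by an amount between one and two. Column $i$ contributes to $r(w)$ only if $\psi(w+t(P_i))=O(1)$. In that case $\chi(w+z_0(i,j))=1$ in one fixed row $j$, given by Lemma~\ref{walk}(ii) with $M$ large. Hence $r(w)=O(\Theta(w))$ uniformly in $w$. The same lemma shows that $\Theta(w)>0$ for every $w$. Consequently
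$$\Omega(w)=0\quad\text{implies}\quad\Theta(w-\epsilon)\le C\Theta(w).$$

One of $d,d'$, say $d$, has $\epsilon\operatorname{Re}d>0$. Then $\Theta(w+2\epsilon)\le\Theta(w+d)$. If (i) failed, then for some $w$ we would have $\Theta(w+md)\le C^2\Theta(w+(m+1)d)$ for all large $m$. But a term of $\Theta(w+md)$ is non-zero only if $|z_0(i,j)|\gg m$. By (\ref{range}), $\Theta(w+md)$ decays faster than any exponential. This contradiction proves (i). The same observation proves (ii).

Finally, the last joint ends $U_{k'}$ or is followed in it by just one block $U$. So $t(P)$ has finitely many possible values by Lemma~\ref{walk}(i). The remaining data are types, signs and $d$.
\end{proof}

We also need to write down the rest of the series. Let $\Pi$ be $\Pi_k$, or a product $\Pi_k\Pi_{k^-}$ with $k^-<k$ resonant and the same $k'$. Write $\Pi=\sum\pi_{rs}X^rY^s$, where the $\pi_{rs}$ involve only the lower levels. Let $X^mY^nB_{m,n}$ be the part of $\Gamma$ in cell $(m,n)$, with $B_{m,n}=0$ if an index is negative. Then
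\begin{equation}\label{cells}
\Pi S=\sum_{m,n\le K-100}X^mY^n\sum_{r,s}\pi_{rs}B_{m-r,n-s}+O\bigl(e^{-\lambda(K-200)\ell_{k'}}\bigr).
\end{equation}
The terms with $\min(m,n)<100$ are the \emph{border terms}. In the other terms the runs cancel block by block. What remains of them is a bounded number of monomials, within $O(\ell_k)$ of pairs of joints, multiplied by block sums of level $k$.

\section{The Proof of Theorem~\ref{first}}

In the rest of the paper we assume that $\rho$, and hence $S$, is algebraic.

\subsection{A separation lemma}

We use the Subspace Theorem (\cite{BG}, Chapter 7) in the following form. Let $H\to\infty$. Let $\mathbf x$ be a vector of fixed dimension whose coordinates have height $O(H)$ and are linearly independent over the constants $\Q$. Suppose that they lie in $\Z[1/6]$ after multiplication by a positive integer of height $o(H)$. For each $v\in\{\infty,2,3\}$ let $(L_{v,i})_i$ be a fixed basis of linear forms with algebraic coefficients. Then
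\begin{equation}\label{sub}
\prod_v\prod_i|L_{v,i}(\mathbf x)|_v\ge e^{-o(H)}.
\end{equation}

\begin{lemma}\label{linear}
Let $\kk$ be a field of rational sequences of height $o(H)$. Let $z=(z_1,\dots,z_d)$ consist of units of height $O(H)$ that are algebraically independent over $\kk$. Let $u_1,\dots,u_n\in\Z[1/6]$ be linearly independent over $\kk(z)$, with $\sum h(u_j)\le\sigma=O(H)$.
\begin{enumerate}[(i)]
\item If $P_j\in\kk(S)[z^{\pm1}]$ and $z^\beta$ occurs in some $P_j$, then
$$\Bigl|\sum P_ju_j\Bigr|\ge z^\beta e^{-2\sigma-o(H)}.$$
\item Let $\kk=\Q$, $u_0\in\Z[1/6]$ and $h(u_0)\le\sigma$. If $P_0u_0+\dots+P_nu_n=0$ with coprime $P_j\in\Q[z^{\pm1}]$, then the ratio of any two monomials occurring in the $P_j$ has height at most $8\sigma+o(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a large fixed box $\Delta'\subset\Z^d$. Let $\Delta$ be the set of $\gamma$ for which all $z^\gamma P_j$ are supported in $\Delta'$. We can make $|\Delta|/|\Delta'|$ as close to one as we wish. For each place $v$, order the terms $z^\beta u_j$ by $|z^\beta|_v$, breaking ties lexicographically in $(\beta,j)$. Let $z^{\beta_v}u_{j_v}$ be the greatest term that occurs in the given sum.

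(i) Put $f=\sum P_ju_j$. After division by a number of height $o(H)$, the coefficient of $z^{\beta_\infty}u_{j_\infty}$ is one. The coefficients are combinations over $\Q(S)$ of finitely many elements of $\kk$. Let $W\subset W'$ be the $\Q$-spans of the monomials in these elements of degrees at most $M$ and $M+1$. Their dimensions grow polynomially, so we can make $\dim W/\dim W'$ close to one.

Take the coordinates $bz^\gamma u_j$, where $\gamma\in\Delta'$ and $b$ runs over a basis of $W'$ extending one of $W$. Use them as the forms at all three places, with one change. At infinity, replace $bz^{\gamma+\beta_\infty}u_{j_\infty}$ by $bz^\gamma f$ for $b\in W$ and $\gamma\in\Delta$. This change is triangular. By (\ref{sub}) and the product formula,
$$|\Delta'|\dim W'\cdot\sigma+|\Delta|\dim W\cdot\log\frac{|f|}{|z^{\beta_\infty}u_{j_\infty}|}\ge-o(H).$$
This gives (i).

(ii) Every polynomial relation among $u_0,\dots,u_n$ is a multiple of the given one. So the relations over $\Q$ among the numbers $z^\gamma u_j$, $\gamma\in\Delta'$, are spanned by its multiples by $z^\gamma$, $\gamma\in\Delta$. Deleting the numbers $z^{\gamma+\beta_v}u_{j_v}$, $\gamma\in\Delta$, therefore leaves a basis of their span. Applying (\ref{sub}) to these three bases gives
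$$\prod_v|z^{\beta_v}u_{j_v}|_v\le e^{2\sigma+o(H)}.$$
It remains to note that $\log\prod_v|z^{\beta_v}|_v$ is the projective height of the set of monomials.
\end{proof}

\begin{lemma}\label{sep}
There is an absolute constant $C_1$ with the following property. Let $f=\sum_bs_b\mu_bu_b$ have boundedly many terms, where the $s_b\in\Q(S)$ are constant, the $\mu_b$ are units of height $O(H)$, and $u_b\in\Z[1/6]$. Suppose that the heights of the \emph{distinct} numbers $u_b$ have sum at most $\sigma=O(H)$. Let $f'$ be a subsum such that
$$h(\mu_b/\mu_{b'})\ge C_1\sigma+\epsilon H$$
whenever $b$ belongs to $f'$ and $b'$ does not, where $\epsilon>0$ is fixed. Then
$$|f'|\le|f|\,e^{C_1\sigma+o(H)}.$$
\end{lemma}

\begin{proof}
Let $z$ be a basis of the group generated by the $\mu_b$ modulo constants. A unit equation has only finitely many non-degenerate solutions (\cite{BG}, Section 7.4), so the $z_i$ are algebraically independent over $\Q$. Choose among the $u_b$ a basis $u_1,\dots,u_n$ of their span over $\Q(z)$. Write $Qu_b=\sum_jP_{bj}u_j$, where $Q$ and all the $P_{bj}$ together are coprime and the monomial $1$ occurs in $Q$.

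Apply Lemma~\ref{linear}(ii) to a generic fixed integer combination $u_0$ of the distinct $u_b$. For a generic combination, coprimality is preserved and no monomial cancels. So every monomial of $Q$ and of the $P_{bj}$ has height at most $8\sigma+o(H)$. By Lemma~\ref{linear}(i), we have $e^{-o(H)}\le|Q|\le e^{8\sigma+o(H)}$. Now
$$Qf=\sum_ju_j\sum_bs_b\mu_bP_{bj}.$$
If $C_1\ge20$, no monomial coming from $f'$ equals one coming from $f-f'$. So each monomial of $Qf'$ survives in $Qf$. By Lemma~\ref{linear}(i) it is at most $|Qf|e^{2\sigma+o(H)}$, and the assertion follows.
\end{proof}

For $s\to\infty$, an \emph{$s$-cluster} of a polynomial is a part of diameter $O(s)$ whose distance from the remaining terms, divided by $s$, tends to infinity.

\begin{cor}\label{clusters}
Suppose that a polynomial with bounded integer coefficients consists of boundedly many $s$-clusters and has value zero. Then each of these clusters has value zero.
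\end{cor}

\begin{proof}
The value of a cluster is a unit times a number of height $O(s)$. If there are several clusters, let $H$ be the diameter of the support, and group the clusters at distance $o(H)$ from each other. After division by a monomial, Lemma~\ref{sep} shows that each group has value zero. Now use induction.
\end{proof}

Fix an absolute constant $K_0\ge2000$ such that every function in the finite list of Lemma~\ref{omega} is non-zero at some point with $200\le m,n\le K_0/10$.

\subsection{The proof of part (i)}

Suppose that (i) fails, and fix a large $J$. Then infinitely many windows of length $J$ have all their partial quotients bounded by some constant $b$. We can find $j\to\infty$ such that $a_{j+1},\dots,a_{j+J}$ are constant and none exceeds $a_j$. Indeed, if $a_k>b$ infinitely often, take the last such term before a window. Otherwise take $a_j=\limsup a_k$.

Among the levels between $j+J/2$ and $j+J$, one of two things happens.
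\begin{enumerate}
\item Twenty consecutive levels have $a_l^*<K_0$. Let $n$ be the second or third of them, chosen to be non-resonant. Put $m=n-1$, and consider the prefix $U_{n+15}$.
\item There are levels $k<k'\le k+20$ with $a_k^*,a_{k'}^*\ge K_0$ and $a_l^*<K_0$ in between. Put $m=k+1$, and consider the prefix $U_{k'}^{K_0}$.
\end{enumerate}
Let $M=\max_{j<l<m}a_l$ and $r=JM$. Cut the chosen prefix into blocks of level $j+1$. By Lemma~\ref{walk}(iii), the arguments of all the resulting block functions are points of the lattice $(1-\omega)^{-1}\Z[\omega]$ in nine discs of radius $O(r)$. Here and up to (\ref{cost}) the constants are absolute.

Multiply these block values by a suitable common integer of height $O(\ell_j)$. We claim that they become sums of products $s\mu u$ as in Lemma~\ref{sep}, where $h(\mu)=O(r\ell_{j+1})$, and $u$ ranges over $O(r)$ numbers of height $O(\ell_{j+1})$ and $O(r^2)$ numbers of height $O(\ell_j)$.

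To see this, use (\ref{rec}) and the identity $(1-\theta)[\theta]=1-\theta^b$. If $j$ is non-resonant, then $\theta,\theta'$ are scalars and the claim is clear. Otherwise the identity expresses $[\theta]B$ throughout a disc through $O(r)$ of its values, one on each orbit of $T^e$, and the values of $B$ in two discs of radius $O(r)$. If $e,e'$ are not parallel, it similarly expresses $[\theta][\theta']B$ through boundedly many of its values and through single sums. If they are parallel, eliminating $T^e$ from $1-\theta$ and $1-\theta'$ gives a non-zero scalar of height $O(\ell_j)$. This again reduces the double sum to single sums, and the claim follows.

We have $M\le a_j$, and $\ell_m\gg2^{J/4}M\ell_{j+1}$ because $\ell_{l+2}\ge2\ell_l$. So Lemma~\ref{sep} applies with $H=\ell_m$ and
\begin{equation}\label{cost}
\sigma=O(J^2M\ell_{j+1})=O(J^22^{-J/4}\ell_m).
\end{equation}
The units $\mu$ displace terms by $O(\sigma)$. If $J$ is large, $\sigma$ is as small a multiple of $\ell_m$ as we need.

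The first case. Put $U=U_n$ and $V=U_{n-1}$. The word $U_{n+4}$ begins with $U_{n+3}U_{n+2}$, and so contains $U^2VU^2$. Let $n'\in\{n+4,n+5\}$ be non-resonant. For the same reason, $U_{n'+4}$ contains $U_{n'}^3$. Thus $U^2VU^2$ occurs in $U_{n+9}$ at positions in all three residue classes. Choose an occurrence after a prefix $P$ with $|PV|\equiv2\pmod3$, and choose a non-resonant $W\in\{U_{n-6},U_{n-7}\}$. The words $P,V,W$ are products of boundedly many words $U_j,U_{j+1}$, so Lemma~\ref{cube} applies with the point $o_{j+1}$.

Truncate $\Gamma$ to the prefix $U_{n+15}$ in both directions, subtract its value from $S$, and multiply by $1-x_n^3$. The result $f$ is $O(e^{-\lambda\ell_{n+15}})$. By Lemma~\ref{cube} it has a gap of $\gg\ell_m$ columns, and the part $f'$ to the right of the gap satisfies $|f'|\gg e^{-\lambda\ell_{n+9}}$. This contradicts Lemma~\ref{sep}.

The second case. Let $f$ be the error term in (\ref{cells}), with $\Pi=\Pi_k$ and $K=K_0$, written as $\Pi S$ minus the sum. By the choice of $K_0$, some cluster $f'$ at a pair of last joints has $|f'|\ge e^{-\lambda K_0\ell_{k'}/4}$. Its distance from all other terms is $\gg\ell_{k+1}=\ell_m$. Again this contradicts Lemma~\ref{sep}.

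\subsection{The proof of parts (ii) and (iii)}

By part (i), along any sequence of levels tending to infinity, the large levels have bounded gaps. Suppose that (ii) fails. Around a large non-resonant level, we find either three consecutive large levels that are all non-resonant, or two resonant large levels with one or two large levels between them, none of which is resonant.

In the first situation let the levels be $m<n<n'$. For a suitable $s\in\{0,1,2\}$, Lemma~\ref{cube} applies to $P=U_{n'}^sU_n^{a_n-2}$ and $W=U_m$. Indeed, $a_l^*$ is bounded for $m\le l\le n'$, so Lemma~\ref{walk}(iii) supplies the real point.

Truncate $\Gamma$ to $U_{n'}^{10}$, and multiply by $(1-x_n^3)(1-y_n^3)$. The runs of level $n$ cancel, leaving boundedly many $\ell_n$-clusters. The part described in Lemma~\ref{cube} has absolute value at least $e^{-4\lambda\ell_{n'}}$, and is preceded by a gap of $\gg\ell_{n'}$ columns. The truncation error is $O(e^{-10\lambda\ell_{n'}})$. This contradicts Lemma~\ref{sep} with $H=\ell_{n'}$ and $\sigma=O(\ell_n)=o(H)$.

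In the second situation let $k<k'$ be the resonant levels, and let $n$ be the last large level before $k'$. Consider
$$E=(1-x_n^3)(1-y_n^3)\Pi_k\Gamma.$$
Near a joint of level $n$, each of the first two factors compares $VU^3$ with $U^3V$, where $U=U_n$ and $V=U_{n-1}$. These words are related by three exchanges of $UV$ with $VU$. Each exchange moves one joint of level $k$ by $\ell_k$ and fixes the others. The three joints that move end in different residue classes modulo $3$. Take the one that ends at a multiple of $3$, in the earlier of its two positions. It is a joint of $\cc$, or the translate of one by $3\ell_n$, and by Lemma~\ref{walk}(iii) we may apply Lemma~\ref{omega} to it.

Choose a cell with both indices at least $200$ where $\Omega\ne0$, and then choose $K$ much larger than these indices. The corresponding $\ell_k$-cluster of $E$ is a signed sum of four translated clusters of $\Pi_k\Gamma$. Three of them start $\ell_k$ letters later than the chosen one in at least one direction, so they are negligible. Hence this $\ell_k$-cluster has a non-zero value.

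On the other hand, in the first $K$ cells in each direction, $E$ consists of boundedly many $\ell_n$-clusters. Let $E'$ be the one containing our $\ell_k$-cluster. Lemma~\ref{sep} gives $|E'|\le e^{-\lambda K\ell_{k'}/2}$. But $E'$ is a much larger unit times a number of height $O(\ell_n)=o(\ell_{k'})$. So its value is zero.

If $n$ is the only large level between $k$ and $k'$, then $E'$ consists of boundedly many $\ell_k$-clusters, and Corollary~\ref{clusters} gives a contradiction. If there is another such level $n_1$, then $(1-x_{n_1}^3)(1-y_{n_1}^3)E'$ consists of boundedly many $\ell_{n_1}$-clusters, each made of boundedly many $\ell_k$-clusters. Two applications of the corollary show that all of these have value zero. But among the $\ell_k$-clusters of $E'$ with non-zero value, one of least order keeps its value after this multiplication. This proves (ii).

Finally, suppose that $a_k/r\to\infty$, where $r=a_0+\dots+a_{k-1}$. Let $k'$ be the next large level. By (ii), both levels are resonant. Use (\ref{cells}) with $\Pi=\Pi_k$ and $K=K_0$. The border terms are sums of boundedly many expressions (\ref{rec}). For each point of a block of level $k$, such an expression contains a sum
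$$\sum_{m<b,\ n<b'}x_k^{3m}y_k^{3n}G_*(z+me+ne'),$$
and by (\ref{range}) the number $z$ varies by $O(r)$ over the block.

This sum runs over the lattice points of boundedly many polygons with slopes in a fixed finite set. By Brion's formula \cite{Br}, the sum over a polygon is the sum of the generating functions of its vertex cones. Each of these is a polynomial supported near the vertex, divided by fixed binomials in $x_k,y_k$. As $z$ varies, the vertices stay within $O(r)$ of boundedly many points. So the border terms are sums of boundedly many monomials near the border, multiplied by numbers of height $O(r\ell_k)=o(\ell_{k'})$. After clearing denominators, Lemma~\ref{sep} applies with $\sigma=o(\ell_{k'})$. We get the same contradiction as in the second case of part (i). Theorem~\ref{first} is proved.

\section{The Proof of Theorem~\ref{second}}

\subsection{Polynomials of growing degree}

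We use Matveev's bound (\cite{Ma}, Corollary 2.3). Let $\alpha_1,\alpha_2,\alpha_3$ be non-zero elements of a number field of degree $D$, and let $A_i\ge\max(Dh(\alpha_i),|\log\alpha_i|,1)$. If $L=\sum b_i\log\alpha_i\ne0$ with non-zero integers $b_i$, then
$$\log|L|\ge-CD^2A_1A_2A_3\log(eD)\log(eB),\qquad B=\max_i|b_i|A_i/A_3,$$
with an absolute constant $C$.

\begin{lemma}\label{baker}
Let $\xi=(2^{-p},3^{-q})$, where both $p\log2$ and $q\log3$ equal $H+O(1)$. Let $P\in\Z[x,y]$ be non-zero, of degree at most $D\ge1$, and suppose that $(h(P)+1)D^7=o(H)$. Then $\log|P(\xi)|=-(\ord P+o(1))H$.
\end{lemma}

\begin{proof}
Put $g=h(P)+1$, and factor the lowest homogeneous part of $P$ into linear factors. We have $\xi_1/\xi_2\asymp1$, and this ratio is not a root, because its height is too large. For a root $\alpha$ near it, apply Matveev's bound to $2,3,\alpha$. It gives
$$\log|\xi_1/\xi_2-\alpha|\ge-O\bigl(D^4g\log(eD)\log(eDH/g)\bigr).$$
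The sum over the roots is $o(H)$. So the lowest homogeneous part has the stated size, and it dominates the other terms.
\end{proof}

We shall need to allow, in addition, finitely many coefficients of height $O(H)$. For this we compare two scales. Below we use Gelfond's inequality freely: a factor of a polynomial $P$ has height at most $h(P)+O(\deg P)$.

\begin{lemma}\label{thue}
For $i=1,2$ let $\zeta_i$ be a pair consisting of a power of $2$ and a power of $3$, both with logarithm $H_i+O(1)$. Let $c_i$ be a vector of boundedly many rationals of height $O(H_i)$. Let $P_i\in\Z[C_1,\dots,C_{n_i},x,y]$ be irreducible and vanish at $(c_i,\zeta_i)$. Suppose that it has bounded degree in the $C_j$ and degree $D_i\to\infty$ in $x,y$. Put
$$D=\max(D_1,D_2),\qquad\eta=\max_i\frac{h(P_i)+D_i}{D_iH_i}.$$
Assume that $\eta D^{200}\to0$, $H_1D^{200}=o(H_2)$ and $\log H_2=o(H_1)$. Then, for some $i$, there is a non-zero integer polynomial vanishing at $(c_i,\zeta_i)$ which omits one of the $C_j$, has bounded degree in the others, has degree $O(D_i)$ in $x,y$, and has height $O(\eta D_iH_i)$.
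\end{lemma}

\begin{proof}
We use two disjoint groups of variables. By Lemma~\ref{baker}, each $P_i$ involves some $C_j$, which we call $Z_i$. If $\partial P_i/\partial Z_i$ vanishes at our point, its resultant with $P_i$ is the required polynomial. So assume that it does not. Then the other variables are local coordinates on the hypersurface $P_i=0$. This hypersurface is absolutely irreducible, since it has a smooth rational point.

\emph{An auxiliary polynomial.} Fix a large constant $B$, and put
$$N_2=B,\quad W=N_2D_2H_2,\quad N_1=\lfloor W/(D_1H_1)\rfloor,\quad L_i=N_iD_i.$$
Then $L_iH_i\sim W$ and $L_i=O(\eta W)$. Homogenize $P_i$ in $x,y$, using $(X_0:X_1:X_2)=(1:x:y)$. Consider the forms of degree $L$ in $X$ that have degree less than $BN_i$ in each $C_j$. Let $d_i(L)$ be the dimension of this space modulo $P_i$. Subtracting the dimension of the multiples of $P_i$, we get
$$d_i(L)=(BN_i)^{n_i}D_i\bigl(L+O(L_i/B)\bigr)\qquad(0\le L\le L_i),$$
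with a constant independent of $B$.

Multiplication by $X_\nu$ is injective modulo $P_i$. So for each $\nu$ the quotient in degree $L_i$ has a monomial basis in which, for every $t$, exactly $d_i(L_i-t)$ members are divisible by $X_\nu^t$. In the product of the two bases, keep the monomials whose exponents $t_1,t_2$ of $X_\nu$ satisfy
$$t_1/L_1+t_2/L_2\ge0.8.$$
Their proportion is $0.68+O(1/B)>0.67$.

We look for combinations $\Phi_\nu$ of these monomials with $\Phi_0\equiv\Phi_1\equiv\Phi_2$ modulo $(P_1,P_2)$. With $d=d_1(L_1)d_2(L_2)$, this system has rank at most $2d$ and at least $2.01d$ unknowns. To write its equations, multiply by the $BN_i$th power of the leading coefficient of $P_i$ in $Z_i$, and take the remainder modulo $P_i$. The resulting coefficients have height $O(\eta W)$. Siegel's lemma gives a solution of height $O(\eta W)$, and $\Phi_0\notin(P_1,P_2)$ because we used bases. Now set $X_0=1$.

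\emph{Vanishing.} For each variable $z\ne Z_i$ of group $i$, the derivation
$$\frac{\partial P_i}{\partial Z_i}\frac\partial{\partial z}-\frac{\partial P_i}{\partial z}\frac\partial{\partial Z_i}$$
preserves $(P_1,P_2)$. Apply at most $N_i/10$ such derivations from each group, and evaluate at our point. All three $\Phi_\nu$ give the same rational number. The coefficients and the vectors $c_i$ contribute $e^{o(W)}$ to its size and its denominator. Here we use $D_i\to\infty$ and $\log H_2=o(H_1)$.

From $\Phi_0$, the number has absolute value at most $e^{(2-0.8+0.2+o(1))W}$. From $\Phi_1$ and $\Phi_2$, its numerator is divisible by a power of $2$ and by a power of $3$, each at least $e^{(0.8-o(1))W}$. Since $1.4<1.6$, the number is zero.

Eliminate $Z_1,Z_2$ from $\Phi_0$ by taking resultants with $P_1,P_2$. Up to powers of leading coefficients, the result $\Psi$ is a norm from the function field of the product of the hypersurfaces. So $\Psi\ne0$. Also $\Psi\in(\Phi_0,P_1,P_2)$.

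For a variable $z$ of group $i$ put $e_z=N_i$. Put $d_z=N_i$ if $z$ is one of the $C_j$, and $d_z=L_i$ otherwise. For a non-zero integer polynomial $F$, let $\ind F$ be the least value of $\sum\alpha_z/e_z$ over the exponents $\alpha$ in its Taylor expansion at our point. Let
$$s(F)=\sum_z\frac{\deg_zF}{d_z}+\frac{\log M(F)}{\eta W},$$
where $M$ is the Mahler measure. We have shown that $\ind\Psi\ge1/10$. The Sylvester determinants give $s(\Psi)=O(1)$.

\emph{Elimination.} Start with $F=\Psi$, and follow the ratio $\kappa=s(F)/\ind F$. Both $s$ and $\ind$ are additive, so we can replace $F$ by an irreducible factor of positive index $\iota$ without increasing $\kappa$. Among the variables of $F$, let $z$ have the greatest $e_z$. If $\iota\le2/e_z$, stop.

Otherwise $\partial F/\partial z$ has index at least $\iota/2$ and is coprime to $F$. Replace $F$ by their resultant with respect to a variable $z'$ of $F$, choosing one of the $C_j$ whenever possible. If the Sylvester matrix has size $n\le2s(F)d_{z'}$, the new value of $s$ is $O(ns(F))$. Translate $z'$ so that it vanishes at our point. Then the entries in the column belonging to the $k$th power of $z'$ have index at least $\iota/2-k/e_{z'}$. So the new index is at least $(\iota/4)\min(n,\iota e_{z'}/4)$. The new ratio is therefore $O(\kappa+\kappa^2d_{z'}/e_{z'})$. Repeat.

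Each step removes a variable, and a non-zero constant has index zero, so the process stops. At that moment $s(F)\le2\kappa/N_i$, where $i$ is the group of $z$. If $F$ still involves some $C_j$, then $\kappa=O(1)$. In any case $\kappa=O(D^{15})$, since there are only four other variables.

The polynomial $F$ involves only group $i$. For $i=2$ this follows from the choice of $z$. For $i=1$ the degrees in group $2$ are $O(D^{16}/N_1)<1$. If $F$ involved no $C_j$, it would have degree $O(D^{16})$ and height $O(\eta D^{16}H_i)$, contrary to Lemma~\ref{baker}. Hence $s(F)=O(1/N_i)$, and $F$ is the required polynomial.
\end{proof}

\subsection{The choice of a scale}

From now on assume (i)--(iii) of Theorem~\ref{first}. All large levels are resonant. We have $a_k=e^{O(k)}$ and $(\log\ell_k)/k\to\infty$. By (\ref{range}), part (ii) of Lemma~\ref{omega} applies.

Divide the levels into intervals of length $J_0$, and let $b_n$ be the maximum of $\log a_k$ on the $n$th interval. Then $b_n\to\infty$ and $b_n=O(n)$. Call $n$ good if $b_{n-1}+\dots+b_{n-1200}\ge600b_n$. If $n$ is not good, $b_n$ exceeds twice the least of these $1200$ terms. So, for large $N$, a stretch of $[N,2N]$ without good indices has length $O(\log N)$. There are therefore $\gg N/\log N$ good indices in $[N,2N]$. Two of them are more than $1200$ apart and have values $b_n$ within a factor of two of each other.

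Let $k_1<k_2$ be levels at which these two maxima are attained. Put $A=\max(a_{k_1},a_{k_2})$ and $J=1201J_0$. As $N\to\infty$, both levels are large, and
\begin{equation}\label{scales}
\ell_{k_i}\ge A^{300}\ell_{k_i-J},\qquad\ell_{k_2}\ge A^{300}\ell_{k_1},\qquad\log\ell_{k_2}=o(\ell_{k_1}).
\end{equation}

The following definitions are made for each $k\in\{k_1,k_2\}$. Let $k^-$ and $k'$ be the large levels just before and after $k$. Let $U_k$ contain $u$ blocks $U_{k^-+1}$, and let $U_{k'}$ contain $a$ such blocks. Then $u$ is constant and $a\asymp a_k$. Put
$$\xi=(2^{-\lfloor p_k/u\rfloor},3^{-\lfloor q_k/u\rfloor}),\qquad H=-\log\xi_1\asymp\ell_k,\qquad h_0=A^{-299}\ell_k.$$
Note that $h_0\ge A\ell_{k-J}$. The ratios $x_k/\xi_1^u$ and $y_k/\xi_2^u$ are constant units. The ratios $x_{k^-+1}/\xi_1$, $y_{k^-+1}/\xi_2$, $X/\xi_1^a$ and $Y/\xi_2^a$ have height $o(H)$. Here $x_l,y_l,X,Y$ denote the same numbers as before, while the polynomials introduced below will be evaluated at $\xi$.

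Call an integer polynomial \emph{small} if it has degree $O(a)$ and height $O(h_0)$. Let $\kk$ and $\F$ be the fields of rational sequences of height $O(h_0)$ and $O(H)$, respectively. By Lemma~\ref{baker}, $\xi_1,\xi_2$ are algebraically independent over the field of sequences of height $o(H)$. Enlarge that field to a maximal subfield $\K\subset\F$ over which they remain independent. We identify $\K(x,y)$ with $\K(\xi)$; its elements have bounded degree. The field $\F$ is algebraic over it.

Let $\Lambda$ be the ring of finite $\K$-linear combinations of small polynomials in $x,y$. Comparing coefficients shows that rational sequences linearly independent over $\kk$ remain so over the small polynomials.

\begin{lemma}\label{inj}
For at least one of $k=k_1$ and $k=k_2$, no non-zero element of $\Lambda$ vanishes at $\xi$.
\end{lemma}

\begin{proof}
Put $\zeta=(1/\xi_1,1/\xi_2)$. By a \emph{relation} we mean an integer polynomial $P(C_1,\dots,C_n,x,y)$ of bounded degree in the $C_j$, together with $c\in\K^n$, such that $P(c,x,y)\ne0$ but $P(c,\zeta)=0$. Some irreducible factor of a relation is again a relation.

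If the lemma fails, both scales have irreducible relations which satisfy, in the notation of Lemma~\ref{thue},
\begin{equation}\label{inv}
D_i=O(A),\qquad\eta D_1D_2=O(A^{-298}).
\end{equation}
Choose such a pair with $n_1+n_2$ minimal. By the definition of $\K$, we have $D_i\to\infty$. By (\ref{scales}), Lemma~\ref{thue} applies. It gives a polynomial $P'$ at a scale $i$, of height $O(h')$, where $h'=\eta D_iH_i$. If $P'(c,x,y)\ne0$, then $P'$ is a relation with fewer variables.

Otherwise the coordinates of $c$ are algebraically dependent over the field $\kk'$ of sequences of height $O(h')$. Choose a transcendence basis $c'$ among them. Take the norm of $P_i(c,x,y)$ from $\kk'(c)$ to $\kk'(c')$, and clear denominators. The norm is the determinant of multiplication by a non-zero element in a domain. So it is non-zero and divisible by $P_i(c,x,y)$. Again we get a relation with fewer variables, of degree $O(D_i)$ and height $O(h')$.

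In either case pass to an irreducible factor, of degree $D'=O(D_i)$. Then $\eta$ is multiplied by $O(D_i/D')$, so (\ref{inv}) still holds. This contradicts minimality.
\end{proof}

We fix a level $k$ as in Lemma~\ref{inj}.

\subsection{Order of vanishing versus size}

We need a form of Siegel's lemma. Consider a homogeneous linear system with $O(a^2)$ unknowns, whose coefficients are taken from boundedly many elements of $\Lambda$. Suppose that the number of unknowns exceeds the number of equations by a fixed factor greater than one. Then the system has a non-zero solution whose entries are combinations of boundedly many elements of $\K$ with integer coefficients of height $O(h_0)$.

Indeed, take $\kk$-spaces $W\subset W'\subset\K$ of almost equal dimensions, as in the proof of Lemma~\ref{linear}, such that the coefficients multiply $W$ into $W'$. Expand the unknowns in a basis of $W$ and the equations in a basis of $W'$, and apply the usual lemma.

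Let $\RR=\F\otimes_{\K[x,y]}\Lambda$. An element $f\in\RR$ involves only a finite extension $\F'$ of $\K(x,y)$. In a basis of $\F'$, and after clearing a denominator of bounded degree, it is a vector of polynomials $f_j\in\Lambda$. Put
$$\operatorname{Deg}f=\lim\frac{\max\deg f_j}a,\quad\operatorname{Ord}f=\lim\frac{\min\ord f_j}a,\quad v(f)=\lim\frac{-\log|f(\xi)|}{aH}.$$
The first two do not depend on the choices, since $a\to\infty$. We also use $v$ for numbers. It is a non-archimedean valuation on the field of sequences in $\Q(S)$ of height $O(aH)$.

\begin{lemma}\label{compare}
For non-zero $f\in\RR$ we have $\operatorname{Ord}f\le v(f)\le40\operatorname{Ord}f$.
\end{lemma}

\begin{proof}
The first inequality is clear. After multiplication by a polynomial of bounded degree, we have $f=\sum u_jP_j$, where the $P_j$ are small and the $u_j\in\F'$ are linearly independent over $\kk(x,y)$. Let $r=\min\ord P_j$ and $e=[\F':\K(x,y)]$. We may assume that multiplication by $f$ is given by an $e\times e$ matrix $M$ over $\Lambda$, with entries of order at least $r$. We claim that
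\begin{equation}\label{det}
\ord\det M=er+O(1).
\end{equation}

Put $x=sy$. By Lemma~\ref{baker}, the valuation $\lim(-\log|\cdot|/H)$ on $\F$ restricts to $\ord$ on $\kk(x,y)$. The completion of the latter field is $\kk(s)((y))$. By Lemma~\ref{linear}(i), elements of $\F$ that are linearly independent over $\kk(x,y)$ remain so over this completion. Hence $\F'\otimes_{\kk(x,y)}\kk(s)((y))$ is a domain.

Let $\kk_1$ be the field of fractions of the small polynomials in $s$. By Gauss's lemma, an element of $\kk_1$ algebraic over $\kk(s)$ has bounded degree, and so it lies in $\kk(s)$. It follows that $\kk_1((y))$ is a regular extension of $\kk(s)((y))$, since a finite subextension has ramification index and residue degree one. Thus $\F'\otimes_{\kk(x,y)}\kk_1((y))$ is a domain too.

Keeping only the bounded powers of $y$ in $y^{-r}P_j(sy,y)$, we obtain from $f$ a non-zero element of this domain. Multiplication by it has a non-zero determinant. Since $\K$ and $\kk_1$ are linearly disjoint over $\kk$, this means that $y^{-er}\det M$ has a non-zero coefficient at a bounded power of $y$. This proves (\ref{det}).

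By (\ref{det}) and Lemma~\ref{inj}, $f(\xi)\ne0$. So evaluation at $\xi$ is injective on $\RR$. By Cramer's rule, $\ord(MQ)=r+\ord Q+O(1)$ for every non-zero polynomial vector $Q$. In particular $\operatorname{Ord}f=\lim r/a$.

Suppose that $v(f)>K>40\operatorname{Ord}f$. We look for $P,Q\in\Lambda^e$ with
$$\deg P<Ka/4,\qquad\deg Q<39Ka/40,\qquad\ord(P-MQ)\ge Ka.$$
Since $(1/4)^2+(39/40)^2>1$, there is a non-zero solution. We have $P\ne0$, because $\ord(MQ)<Ka$ when $Q\ne0$. As an element of $\RR$, $P$ has $v(P)\ge K$. But $P(\xi)$ is a non-zero rational number with denominator at most $\exp((K/2+o(1))aH)$. This is a contradiction.
\end{proof}

\subsection{An expansion of $S$}

\begin{lemma}\label{expand}
There are a sequence $R$ in $\Q(S)$ of height $O(aH)$, constants $C,\gamma>0$, and elements $\Xi_K\in\RR$ with $v(R-\Xi_K)\to\infty$ as $K\to\infty$, such that
$$\Xi_K=\sum_{C\le m,n\le K}\ \sum_{|e_1|,|e_2|\le C}f_e(m,n)x^{am+e_1}y^{an+e_2}+\Xi_K'.$$
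Here $\Xi_K'$ is an $\F$-linear combination of small polynomials having no exponent within $\gamma a$ of any point $(am,an)$ with $m,n\ge C$. The numbers $f_e(m,n)\in\K$ do not depend on $K$. For $3\mid m+n$ they satisfy
\begin{equation}\label{limit}
\sum_ef_e(m,n)\xi^e=\mu_0\mu_1^m\mu_2^n(\Omega(m,n)+o(1)),
\end{equation}
where the $\mu_i$ are units and $\Omega$ is a translate of a function from Lemma~\ref{omega}.
\end{lemma}

\begin{proof}
Use (\ref{cells}) with $\Pi=\Pi_k\Pi_{k^-}$. Each cluster in the interior is a monomial in $\xi$ times an element of $\F$. Unless it belongs to a pair of last joints, its exponent is at distance $\gg a$ from $a\Z^2$, and we put it into $\Xi_K'$.

Because of the factor $\Pi_{k^-}$, a cluster at a pair of last joints splits into boundedly many pieces of diameter $O(\ell_{k^-})$. They lie at pairs of joints of level $k^-$, translated by monomials of $\Pi_k$. Each piece is $\xi_1^{am+e_1}\xi_2^{an+e_2}$, with $e$ bounded, times a number of height $o(H)$. This defines $f_e(m,n)$. The factor $\Pi_{k^-}$ affects only the term $o(1)$ in Lemma~\ref{omega}, for the same reason as the extra factors of $\Pi_k$. So (\ref{limit}) holds.

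It remains to treat the border. Apart from boundedly many cells, which we move into $R$, it consists of boundedly many sums
$$\mu\sum_mX^{3m}B(w_0+md)\qquad\text{or}\qquad\mu\sum_nY^{3n}B(w_0+nd'),$$
where $B$ is a block function of level $k'$ and $\mu$ is a unit of height $O(aH)$. Every such unit is an element of $\F$ times a Laurent monomial in $\xi$ of degree $O(a)$.

Iterate (\ref{rec}) down to level $k-J$, expanding the sums at levels that are not large. Then $B$ becomes a sum of boundedly many terms $\mu T^s\prod[\theta]B_0$, where $B_0$ has level $k-J$. Each $\theta$ is $x_l^3T^e$ or $y_l^3T^e$, with $l\le k$ large and $e\in\mathcal D$. Each $x_l$ and each $y_l$ occurs at most once in a product.

Regard the binomials $1-\theta$ as elements of $\F[T^{\pm d},T^{\pm d'}]$. Two of them with parallel vectors have no common zero, and neither do any three of them. Indeed, a common zero would give a multiplicative relation with exponents $\pm3$ among distinct numbers $x_l,y_l$. This is impossible, because $2$ and $3$ are multiplicatively independent and $\ell_l/\ell_{l'}\to\infty$ for large levels $l>l'$. By the Nullstellensatz and the identity $(1-\theta)[\theta]=1-\theta^b$, we can reduce to terms with coefficients in $\F$ and at most two factors $[\theta]$. If there are two, their vectors are not parallel.

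Two non-parallel vectors of $\mathcal D$ generate $\Z d+\Z d'$. So on this lattice $T^w\equiv\chi(w)$ modulo $(1-\theta,1-\theta')$, for a character $\chi$ with values in $\F$. Thus $[\theta][\theta']B_0(w_1+w)$ equals $\chi(w)[\theta][\theta']B_0(w_1)$ plus terms with a single factor. The part with $\chi$ gives a geometric series in $m$ or $n$. Its infinite sum has height $O(aH)$ and does not depend on $K$. We move it into $R$, together with $\Pi S$.

A value of $B_0$ lies in $\F$, and so does a value of $[\theta]B_0$ if $l<k$. If $l=k$, such a value is an element of $\kk$ times a small polynomial at $\xi$, since $\ell_{k-J}+a=O(h_0)$. So the remaining border terms have exponents within $O(a)$ of the coordinate axes, uniformly in $K$. They go into $\Xi_K'$. Finally, multiply everything by a fixed power of $(\xi_1\xi_2)^a$ to make the exponents non-negative and the shift of the indices divisible by $3$. Discard the incomplete clusters at the far edge, and renumber $K$.
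\end{proof}

\subsection{The end of the proof}

\begin{proof}[Proof of Theorem~\ref{second}]
First we show that $R$ is algebraic over $\RR$. Given $N$, take $K$ with $v(R-\Xi_K)\ge N^{3/2}$. By Siegel's lemma there are $P_0,\dots,P_N\in\RR$, not all zero, with
$$\operatorname{Deg}P_i\le N,\qquad\operatorname{Ord}\sum P_i\Xi_K^i\ge N^{3/2}/2.$$
Then $v(\sum P_iR^i)\ge N^{3/2}/2$. But this number has height $O(NaH)$, with a constant independent of $N$. By Liouville's inequality it is zero if $N$ is large. Fix a non-zero polynomial $P\in\RR[Z]$ of least degree $N_0$ with $P(R)=0$. Its coefficients involve a fixed finite extension $\F'$ of $\K(x,y)$.

The derivations $\delta_1=x\,\partial/\partial x$ and $\delta_2=y\,\partial/\partial y$ act on $\Lambda$. They extend uniquely from $\K(x,y)$ to $\F$, and hence act on $\RR$. They do not raise $\operatorname{Deg}$ or lower $\operatorname{Ord}$. By Lemma~\ref{compare} they are continuous for $v$. So they extend to the completion of $\RR$, which is a domain containing $R$.

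Now let $N$ be a new large constant. Differentiate $P(R)=0$ repeatedly, and reduce modulo $P$. For $l_1,l_2<N$ we get
\begin{equation}\label{ode}
Q_N\,\delta_1^{l_1}\delta_2^{l_2}R=\sum_{i<N_0}P_{l,i}R^i,\qquad P_{l,i}\in\F'\otimes\Lambda,\quad\operatorname{Deg}P_{l,i}=O(N).
\end{equation}
Here $Q_N\ne0$ is a product of powers of $P'(R)$ and of the leading coefficient of $P$.

By symmetry we may assume that (i) and (ii) of Lemma~\ref{omega} hold without interchanging $m$ and $n$. Fix a finite set $\mathcal W$ of pairs with $m,n\ge C+3N$. To each of the $N^3$ operators $x^{3aj}\delta_1^{l_1}\delta_2^{l_2}$, $0\le j,l_1,l_2<N$, attach the vector
$$\Bigl((a(m-3j)+e_1)^{l_1}(an+e_2)^{l_2}f_e(m-3j,n)\Bigr)_{e,\ (m,n)\in\mathcal W}.$$
We claim that these vectors have rank $O(N^2)$, with a constant independent of $N$ and $\mathcal W$.

Let $M_1,\dots,M_r$ be operators whose vectors are independent. Consider
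$$L=\sum_{s,\nu}\kappa_{s,\nu}\,x^{s_1}y^{s_2}M_\nu,\qquad\kappa_{s,\nu}\in\K,$$
where $s_1,s_2$ run over the multiples of $3C$ in $[0,\gamma a/4]$; we may take $C$ to be an integer. There are $\gg ra^2$ unknowns. By (\ref{ode}), the equality $LR=0$ follows from $O(N^2a^2)$ linear equations. So if $r/N^2$ exceeds a suitable constant, Siegel's lemma gives $L\ne0$ with $LR=0$.

Then $\operatorname{Ord}L\Xi_K\to\infty$ as $K\to\infty$, by continuity and Lemma~\ref{compare}. Take $K$ so large that this order lies beyond $\mathcal W$. Apply a $\K(x,y)$-linear projection $\F\to\K(x,y)$, and clear a denominator $q$ of bounded degree. For $(m,n)\in\mathcal W$, the terms coming from $\Xi_K'$ stay more than $\gamma a/2$ away from $(am,an)$. So the terms near $(am,an)$ that come from the $f_e$ vanish after multiplication by $q$, and hence they vanish themselves. Different $s$ give disjoint sets of exponents. Therefore each $(\kappa_{s,\nu})_\nu$ is a relation among our independent vectors. Thus $L=0$, and this contradiction proves the claim.

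For fixed $e$, the corresponding parts of our vectors span the same space as the vectors $(m^{l_1}n^{l_2}f_e(m-3j,n))$. So each of the latter families has rank $O(N^2)$. Add them with the weights $\xi^e$, restrict to $3\mid m+n$, and rescale rows and columns according to (\ref{limit}). Rank cannot increase in the limit. Hence the $N^3$ functions
$$m^{l_1}n^{l_2}\,\Omega(m-3j,n)$$
have rank $O(N^2)$ on every finite set $\mathcal W$. For large $N$ we obtain real polynomials $A_j$, not all zero, such that
$$\sum_{j<N}A_j(m,n)\,\Omega(m-3j,n)=0\qquad(m,n\ge C+3N,\ 3\mid m+n).$$

Take the greatest $j$ with $A_j\ne0$. For every large fixed $n$, the polynomial $A_j(\cdot,n)$ is non-zero. Hence, for all large $m$,
$$|\Omega(m,n)|\le m^{C'}\max_{1\le i\le N}|\Omega(m+3i,n)|.$$
Iterate this $r$ times and use Lemma~\ref{omega}(ii). We get
$$|\Omega(m,n)|\le(m+3Nr)^{C'r}e^{-r^2}\qquad\text{for all large }r.$$
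So for every large $n$ we have $\Omega(m,n)=0$ for all large $m$. This contradicts Lemma~\ref{omega}(i). Theorem~\ref{second} is proved, and with it Theorem~\ref{main}.
\end{proof}

\end{document}
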